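\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\def\cR{{\mathcal{R}}}
\def\cS{{\mathcal{S}}}
\def\bP{{\mathbb{P}}}
\newcommand{\actson}{\curvearrowright}

\begin{document}
\title{An elementary proof that strong ergodicity passes to coamenable subrelations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hayes proved that a coamenable subrelation $\cS$ of a strongly ergodic, probability measure-preserving relation $\cR$ has a strongly ergodic component. In particular, $\cS$ is strongly ergodic as soon as it is ergodic. We give a short proof which uses only finite partitions and one random set, with no operator algebras, ultrapowers or spectral gap. It shows more precisely that every Reiter sequence for $\cS\leq\cR$ concentrates on the strongly ergodic components of $\cS$. Hayes' results on everywhere coamenable subrelations and on coamenable subgroups follow directly.
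\end{abstract}

\maketitle

\section{Introduction}

The study of strong ergodicity goes back to Connes-Weiss \cite{CW} and Schmidt \cite{Schmidt80,Schmidt81}. Consider a probability measure-preserving action $\Gamma\actson (X,\mu)$ of a countable group. A sequence $(A_{n})_{n}$ of measurable sets is \emph{almost invariant} if $\mu(\gamma A_{n}\Delta A_{n})\to 0$ for each $\gamma\in\Gamma$. The action is \emph{strongly ergodic} if every such sequence satisfies $\mu(A_{n})(1-\mu(A_{n}))\to 0$. This property depends only on the orbit equivalence relation, and it passes trivially from a subrelation to any relation containing it.

In the other direction one needs the subrelation to be large. Ab\'ert-Elek \cite[Lemma 3.1]{AE} showed that strong ergodicity descends to the ergodic components of a finite index subgroup. For von Neumann algebras, Bannon-Marrakchi-Ozawa \cite{BMO} showed that fullness descends to coamenable subfactors with expectation. Marrakchi asked whether the analogous statement holds for equivalence relations, and Hayes \cite{HayesSE} answered this with the following two theorems. In all statements, $\cS\leq\cR$ are discrete, measure-preserving equivalence relations on a standard probability space $(X,\mu)$.

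\begin{thm}[Hayes]\label{thm:ergodic}
Assume that $\cS$ is ergodic and coamenable in $\cR$. Then strong ergodicity of $\cS$ is equivalent to strong ergodicity of $\cR$.
\end{thm}

Ergodicity of $\cS$ can be dropped. By a \emph{strongly ergodic component} of $\cS$ we mean an $\cS$-invariant Borel set $E$ with $\mu(E)>0$ such that $\cS|_{E}$ is strongly ergodic.

\begin{thm}[Hayes]\label{thm:main}
Assume that $\cR$ is strongly ergodic and that $\cS$ is coamenable in $\cR$. Then $\cS$ has a strongly ergodic component.
\end{thm}

These components need not cover $X$, but they do in two important cases. Following \cite{HayesCoAmen}, call $\cS$ \emph{everywhere coamenable} in $\cR$ if $\cS|_{E}$ is coamenable in $\cR|_{E}$ whenever $\mu(E)>0$.

\begin{cor}[Hayes]\label{cor:everywhere}
Assume that $\cR$ is strongly ergodic and that $\cS$ is everywhere coamenable in $\cR$. Then, modulo null sets, $X$ is a countable disjoint union of strongly ergodic components of $\cS$.
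\end{cor}

\begin{cor}[Hayes]\label{cor:groups}
Let $\Gamma\actson(X,\mu)$ be a strongly ergodic, probability measure-preserving action of a countable group, and let $\Lambda$ be a coamenable subgroup of $\Gamma$. Then, modulo null sets, $X$ is a countable disjoint union of $\Lambda$-invariant sets on each of which $\Lambda$ acts strongly ergodically.
\end{cor}

The purpose of this paper is to give a short and elementary proof of these four results. Coamenability provides a \emph{Reiter sequence}: probability measures $p^{(k)}_{x}$ on the set of $\cS$-classes inside $[x]_{\cR}$ such that $\|p^{(k)}_{x}-p^{(k)}_{y}\|_{1}\to 0$ for almost every $(x,y)\in\cR$. We deduce everything from the following statement.

\begin{thm}\label{thm:reiter}
Assume that $\cR$ is strongly ergodic, and let $F$ be the complement of the union of the strongly ergodic components of $\cS$. Then every Reiter sequence for $\cS\leq\cR$ satisfies
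\[\lim_{k\to\infty}\int_{X}p^{(k)}_{x}(F)\,d\mu(x)=0.\]
\end{thm}

\subsection{Connections to earlier work}
The proof in \cite{HayesSE} adapts \cite{BMO}. It develops weak containment for representations of a $C^{*}$-algebra attached to $\cR$, characterizes strong ergodicity in those terms by means of spectral gap, and uses an ultrapower and a theorem of Dye to reduce to an intermediate relation of finite index. We use none of these steps. Besides the Reiter formulation of coamenability, which is also the starting point of \cite{HayesSE}, we need only the Feldman-Moore theorem and basic measure theory.

Our argument is closer to the finite index proof of Ab\'ert-Elek, who take a small almost invariant set for the subgroup and spread it over a set of coset representatives. Our two lemmas also have precedents. For ergodic $\cS$, Lemma \ref{lem:partitions} follows from the work of Jones-Schmidt \cite{JS}. Its proof, in which one minimizes and then intersects, resembles Ab\'ert's proof of a variant of a lemma of Schmidt in \cite[Section 2]{Abert}. Lemma \ref{lem:poincare} is an $\ell^{1}$ relative of Pichot's description of strong ergodicity by concentration of measure \cite{Pichot}. It is proved with the standard device of representing $\ell^{1}$-distances by random cuts (see \cite{DL}); our cut is the event that a Poisson process avoids a region. Randomness was already used in \cite{CW} to turn almost invariant vectors into almost invariant sets.

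\subsection{Strategy of the proof}
Suppose that $\cS$ has no strongly ergodic component. Then $X$ has almost $\cS$-invariant finite partitions into very small pieces (Lemma \ref{lem:partitions}). Fix one term $p$ of a Reiter sequence, and only then choose such a partition. Since the partition nearly respects $\cS$-classes, we may push $p_{x}$ forward to a probability vector $q_{x}$ indexed by the pieces. If $x,y$ are $\cR$-related, then $q_{x}$ and $q_{y}$ are close, because $p_{x}$ and $p_{y}$ are. If $x,y$ are chosen independently, then $q_{x}$ and $q_{y}$ are nearly disjointly supported, because the pieces are small. Strong ergodicity of $\cR$ rules out such a map $q$, whatever the number of pieces (Lemma \ref{lem:poincare}).

\tableofcontents

\section{Preliminaries}

We write $\mu^{2}=\mu\otimes\mu$. After discarding a null set, all classes of $\cR$ are countable. By \cite[Theorem 1]{FM}, a Borel equivalence relation with countable classes is the orbit relation of a countable group of Borel automorphisms. Fix such a group $\Gamma=\{\gamma_{1},\gamma_{2},\dots\}$ for $\cR$, listed with repetitions if it is finite. Define a Borel probability measure on $X\times X$, concentrated on $\cR$, by
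\[\nu_{\cR}(W)=\sum_{j=1}^{\infty}2^{-j}\mu(\{x:(x,\gamma_{j}x)\in W\}).\]
A Borel set $W$ is $\nu_{\cR}$-conull exactly when, for almost every $x$, it contains $(x,y)$ for all $y\in[x]_{\cR}$. So the measure class of $\nu_{\cR}$ does not depend on our choices. We define $\nu_{\cS}$ in the same way, and note that $\nu_{\cS}\ll\nu_{\cR}$.

For a Borel set $A\subseteq X$, put $\partial A=\{(x,y)\in X\times X:1_{A}(x)\neq 1_{A}(y)\}$. Then
\[\nu_{\cR}(\partial A)=\sum_{j=1}^{\infty}2^{-j}\mu(A\Delta\gamma_{j}^{-1}A),\qquad \mu^{2}(\partial A)=2\mu(A)(1-\mu(A)).\]
Thus $\cR$ is strongly ergodic if and only if, for all sequences of Borel sets,
\begin{equation}\label{eq:SE}
\nu_{\cR}(\partial A_{n})\to 0\quad\Longrightarrow\quad\mu^{2}(\partial A_{n})\to 0.
\end{equation}

Strong ergodicity implies ergodicity, so two strongly ergodic components of $\cS$ are equal or disjoint modulo null sets. Hence there are only countably many modulo null sets. Choose a representative of each, and let $F$ be the complement of their union. This is the set in Theorem \ref{thm:reiter}. It is Borel and $\cS$-invariant, and it contains no strongly ergodic component.

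Let $[x]_{\cR}/\cS$ be the set of $\cS$-classes contained in $[x]_{\cR}$. For $c\in[x]_{\cR}/\cS$, let $r_{x}(c)$ be the first term of the sequence $\gamma_{1}x,\gamma_{2}x,\dots$ which lies in $c$. A sum over $c\in[x]_{\cR}/\cS$ can be rewritten as a sum over those $j$ for which $\gamma_{j}x$ is not $\cS$-related to an earlier term. This shows that all the sums below are Borel functions.

\begin{defn}
A \emph{probability field} is a family $p=(p_{x})_{x\in X}$, where $p_{x}$ is a probability measure on $[x]_{\cR}/\cS$ and $(x,y)\mapsto p_{x}([y]_{\cS})$ is Borel on $\cR$. We write $p_{x}(F)$ for the total mass of the classes contained in $F$. A \emph{Reiter sequence} is a sequence $(p^{(k)})_{k}$ of probability fields with $\|p^{(k)}_{x}-p^{(k)}_{y}\|_{1}\to 0$ for $\nu_{\cR}$-almost every $(x,y)$.
\end{defn}

For ergodic $\cR$, coamenability of $\cS\leq\cR$ is defined in \cite{HayesCoAmen} by any of the equivalent conditions of \cite[Theorem 1.1]{HayesCoAmen}. Condition (i) there is coamenability of the inclusion of von Neumann algebras. Condition (iv) asks for measurable fields of unit vectors $\xi^{(k)}_{x}\in\ell^{2}([x]_{\cR}/\cS)$ such that $\|\xi^{(k)}_{x}-\xi^{(k)}_{y}\|_{2}\to 0$ for almost every $x$ and all $y\in[x]_{\cR}$. Given these, set $p^{(k)}_{x}=|\xi^{(k)}_{x}|^{2}$. By Cauchy-Schwarz, $\|p^{(k)}_{x}-p^{(k)}_{y}\|_{1}\leq 2\|\xi^{(k)}_{x}-\xi^{(k)}_{y}\|_{2}$. So \emph{a coamenable subrelation of an ergodic relation has a Reiter sequence}, and this is all we use about coamenability of relations.

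\section{Almost invariant partitions}

We identify a finite Borel partition $P$ of $X$ with the set of pairs $(x,y)$ which lie in a common piece. Then $P\cap Q$ is the common refinement of $P$ and $Q$. The partition $P$ is almost $\cS$-invariant when $\nu_{\cS}(P)$ is close to $1$, and its pieces are small when $\mu^{2}(P)$ is close to $0$.

\begin{lem}\label{lem:partitions}
If $\cS$ has no strongly ergodic component, then there are finite Borel partitions $P_{n}$ of $X$ with $\nu_{\cS}(P_{n})\geq 1-2^{-n}$ and $\mu^{2}(P_{n})\leq 2^{-n}$ for all $n\geq 1$.
\end{lem}

\begin{proof}
For $t>0$, let $\kappa(t)$ be the infimum of $\mu^{2}(P)$ over all finite Borel partitions with $\nu_{\cS}(P)\geq 1-t$. As $t$ decreases to $0$, $\kappa(t)$ increases to a limit $\kappa\in[0,1]$. Choose $P_{n}$ with
\[\nu_{\cS}(P_{n})\geq 1-2^{-n},\qquad \mu^{2}(P_{n})\leq\kappa+2^{-n}.\]
If $\kappa=0$ we are done. We assume that $\kappa>0$, and produce a strongly ergodic component.

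Consider the Borel equivalence relations $T_{n}=\bigcap_{m\geq n}P_{m}$ and their increasing union $T$. Each finite partition $P_{n}\cap\dots\cap P_{m}$ has $\nu_{\cS}$-measure at least $1-2^{1-n}$, and hence has $\mu^{2}$-measure at least $\kappa(2^{1-n})$. Letting $m\to\infty$ and then $n\to\infty$ gives
\[\nu_{\cS}(T)=1,\qquad \mu^{2}(T)\geq\kappa>0.\]
By Fubini's theorem, some $T$-class has positive measure. Let $E$ be its intersection with the conull, $\cS$-invariant set $\{x:[x]_{\cS}\subseteq[x]_{T}\}$. Then $E$ is $\cS$-invariant, $\mu(E)>0$, and $E\times E\subseteq T$.

Let $A_{n}\subseteq E$ be an almost invariant sequence for $\cS|_{E}$, and let $Q_{n}$ be the partition $\{A_{n},X\setminus A_{n}\}$. Since $E$ is invariant, $\nu_{\cS}(Q_{n})\to 1$, and so $\nu_{\cS}(P_{n}\cap Q_{n})\to 1$. By the definition of $\kappa$, we have $\liminf_{n}\mu^{2}(P_{n}\cap Q_{n})\geq\kappa$. As $\mu^{2}(P_{n})\leq\kappa+2^{-n}$, it follows that $\mu^{2}(P_{n}\setminus Q_{n})\to 0$. Finally, since $T_{n}\subseteq P_{n}$,
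\[A_{n}\times(E\setminus A_{n})\subseteq T\setminus Q_{n}\subseteq(T\setminus T_{n})\cup(P_{n}\setminus Q_{n}).\]
Therefore $\mu(A_{n})\mu(E\setminus A_{n})\to 0$. So $\cS|_{E}$ is strongly ergodic, contrary to our hypothesis.
\end{proof}

\section{Strong ergodicity and $\ell^{1}$-valued maps}

The next lemma extends \eqref{eq:SE} from sets to vectors. Its point is that the constant $C$ does not depend on the dimension.

\begin{lem}\label{lem:poincare}
Let $\cR$ be strongly ergodic and let $\varepsilon>0$. There is a $C>0$ such that, for every finite set $I$ and every Borel map $q\colon X\to[0,1]^{I}$ with $\|q_{x}\|_{1}\leq 1$ for all $x$,
\[\int\|q_{x}-q_{y}\|_{1}\,d\mu^{2}(x,y)\leq\varepsilon+C\int\|q_{x}-q_{y}\|_{1}\,d\nu_{\cR}(x,y).\]
\end{lem}

\begin{proof}
By \eqref{eq:SE}, there is an $\eta>0$ such that $\nu_{\cR}(\partial A)<\eta$ implies $\mu^{2}(\partial A)\leq\varepsilon/4$. Hence every Borel set $A$ satisfies
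\begin{equation}\label{eq:sets}
\mu^{2}(\partial A)\leq\varepsilon/4+\eta^{-1}\nu_{\cR}(\partial A).
\end{equation}
Let $(U_{i})_{i\in I}$ be independent random variables, uniform on $[0,1]$, and consider the random set
\[A=\{x\in X:U_{i}\leq 2^{-q_{x}(i)}\text{ for all }i\in I\}.\]
Fix $x,y\in X$ and put $t=\|(q_{y}-q_{x})_{+}\|_{1}\in[0,1]$. By independence,
\[\bP(x\in A)=2^{-\|q_{x}\|_{1}},\qquad \bP(x\in A,\ y\in A)=2^{-\sum_{i}\max(q_{x}(i),q_{y}(i))}=2^{-\|q_{x}\|_{1}-t}.\]
So $\bP(x\in A,\ y\notin A)=2^{-\|q_{x}\|_{1}}(1-2^{-t})$. This lies between $t/4$ and $t$, because $1/2\leq 2^{-\|q_{x}\|_{1}}\leq 1$ and $t/2\leq 1-2^{-t}\leq t$. Adding the same estimate with $x$ and $y$ exchanged, we obtain
\[\tfrac{1}{4}\|q_{x}-q_{y}\|_{1}\leq\bP((x,y)\in\partial A)\leq\|q_{x}-q_{y}\|_{1}.\]
Taking expectations in \eqref{eq:sets} and applying Fubini's theorem proves the lemma with $C=4/\eta$.
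\end{proof}

\section{Proof of the Main Theorem}

\subsection{Concentration of Reiter sequences}
We combine the two lemmas into an inequality for a single probability field. Recall that $F$ is the complement of the union of the strongly ergodic components of $\cS$.

\begin{prop}\label{prop:inequality}
Let $\cR$ be strongly ergodic, let $\varepsilon>0$, and let $C$ be given by Lemma \ref{lem:poincare}. Then every probability field $p$ satisfies
\[2\int_{X}p_{x}(F)\,d\mu(x)\leq\varepsilon+C\int\|p_{x}-p_{y}\|_{1}\,d\nu_{\cR}(x,y).\]
\end{prop}

\begin{proof}
If $F$ is null, then so is its $\cR$-saturation, and the left side vanishes. Otherwise, apply Lemma \ref{lem:partitions} to $\cS|_{F}$ to get finite partitions $P_{n}$ of $F$. By the Borel-Cantelli lemma, $\nu_{\cS}$-almost every pair in $F\times F$ eventually belongs to $P_{n}$, while $\mu^{2}$-almost every pair in $F\times F$ eventually does not. Since $\Gamma$ is countable and preserves null sets, this gives the following.
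\begin{enumerate}[(a)]
\item For almost every $x\in X$, any two $\cS$-related points of $[x]_{\cR}\cap F$ lie in the same piece of $P_{n}$ for all large $n$.
\item For $\mu^{2}$-almost every $(x,y)\in X\times X$, any $u\in[x]_{\cR}\cap F$ and $v\in[y]_{\cR}\cap F$ lie in different pieces of $P_{n}$ for all large $n$.
\end{enumerate}
Here the meaning of ``large'' may depend on the two points.

Let $I_{n}$ be the set of pieces of $P_{n}$. For $u\in F$, let $e_{n}(u)\in\ell^{1}(I_{n})$ be the point mass at the piece containing $u$. Define
\begin{equation}\label{eq:q}
q^{n}_{x}=\sum_{c\in[x]_{\cR}/\cS,\ c\subseteq F}p_{x}(c)\,e_{n}(r_{x}(c)),\qquad x\in X.
\end{equation}
This is a nonnegative vector with $\|q^{n}_{x}\|_{1}=p_{x}(F)\leq 1$, so Lemma \ref{lem:poincare} applies to each $q^{n}$.

\emph{Claim 1: for $\nu_{\cR}$-almost every $(x,y)$ we have $\limsup_{n}\|q^{n}_{x}-q^{n}_{y}\|_{1}\leq\|p_{x}-p_{y}\|_{1}$.}

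When $(x,y)\in\cR$, the sums defining $q^{n}_{x}$ and $q^{n}_{y}$ run over the same classes $c$. Thus
\[\|q^{n}_{x}-q^{n}_{y}\|_{1}\leq\|p_{x}-p_{y}\|_{1}+\sum_{c}p_{y}(c)\,\|e_{n}(r_{x}(c))-e_{n}(r_{y}(c))\|_{1}.\]
Both $r_{x}(c)$ and $r_{y}(c)$ lie in $c$, so by (a) each term of the last sum is eventually zero. The terms are bounded by $2p_{y}(c)$, so the sum tends to zero by dominated convergence.

\emph{Claim 2: for $\mu^{2}$-almost every $(x,y)$ we have $\liminf_{n}\|q^{n}_{x}-q^{n}_{y}\|_{1}\geq p_{x}(F)+p_{y}(F)$.}

Take $(x,y)$ as in (b), and let $\delta>0$. In the sum \eqref{eq:q} for $x$, and in the one for $y$, keep a finite set of classes, independent of $n$, so that the omitted mass is at most $\delta$. By (b), the two truncated vectors have disjoint supports for all large $n$. Their distance is then the sum of their norms, and so $\|q^{n}_{x}-q^{n}_{y}\|_{1}\geq p_{x}(F)+p_{y}(F)-4\delta$. As $\delta$ is arbitrary, Claim 2 follows.

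Now apply Lemma \ref{lem:poincare} to $q^{n}$ and let $n\to\infty$. The integrands take values in $[0,2]$, so Fatou's lemma applies on the left and its reverse form applies on the right. The two claims give
\[\int\big(p_{x}(F)+p_{y}(F)\big)\,d\mu^{2}(x,y)\leq\varepsilon+C\int\|p_{x}-p_{y}\|_{1}\,d\nu_{\cR}(x,y).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reiter}]
By bounded convergence, $\int\|p^{(k)}_{x}-p^{(k)}_{y}\|_{1}\,d\nu_{\cR}\to 0$. So Proposition \ref{prop:inequality} shows that $\limsup_{k}\int p^{(k)}_{x}(F)\,d\mu(x)\leq\varepsilon/2$ for every $\varepsilon>0$.
\end{proof}

\subsection{Proofs of Hayes' results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By coamenability there is a Reiter sequence $(p^{(k)})_{k}$. If $\cS$ had no strongly ergodic component, then $F=X$ and $p^{(k)}_{x}(F)=1$ for all $k$ and $x$. This contradicts Theorem \ref{thm:reiter}.
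\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ergodic}]
If $\cR$ is strongly ergodic, then the component given by Theorem \ref{thm:main} is conull, since $\cS$ is ergodic. The converse follows from \eqref{eq:SE} and $\nu_{\cS}\ll\nu_{\cR}$.
\end{proof}

For the two corollaries, we have to show that $\mu(F)=0$.

\begin{proof}[Proof of Corollary \ref{cor:everywhere}]
Suppose that $\mu(F)>0$. Then $\cR|_{F}$ is ergodic and $\cS|_{F}$ is coamenable in it, so this inclusion has a Reiter sequence $(p^{(k)})_{k}$. By ergodicity of $\cR$, after discarding an $\cR$-invariant null set, every $\cR$-class meets $F$. Let $\rho(x)$ be the first term of $\gamma_{1}x,\gamma_{2}x,\dots$ which lies in $F$. Since $F$ is $\cS$-invariant, the classes of $\cS|_{F}$ are $\cS$-classes, so $p^{(k)}_{\rho(x)}$ is a probability measure on $[x]_{\cR}/\cS$. The map $\rho$ sends $\cR$-related points to $\cR|_{F}$-related points, and it pulls null sets back to null sets. Hence the fields $x\mapsto p^{(k)}_{\rho(x)}$ form a Reiter sequence for $\cS\leq\cR$. They give mass $1$ to $F$, which contradicts Theorem \ref{thm:reiter}.
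\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:groups}]
Let $\cS\leq\cR$ be the orbit relations of $\Lambda\leq\Gamma$. In Reiter's form (see \cite{Eymard}), coamenability of $\Lambda$ says that there are probability measures $\theta_{k}$ on $\Lambda\backslash\Gamma$ with $\sum_{\Lambda g}|\theta_{k}(\Lambda g)-\theta_{k}(\Lambda g\gamma^{-1})|\to 0$ for every $\gamma\in\Gamma$. Put
\[p^{(k)}_{x}=\sum_{\Lambda g\in\Lambda\backslash\Gamma}\theta_{k}(\Lambda g)\,\delta_{[gx]_{\cS}}.\]
Then $p^{(k)}_{\gamma x}=\sum_{\Lambda g}\theta_{k}(\Lambda g\gamma^{-1})\,\delta_{[gx]_{\cS}}$, so $(p^{(k)})_{k}$ is a Reiter sequence. Since $\Gamma$ preserves $\mu$,
\[\int_{X}p^{(k)}_{x}(F)\,d\mu(x)=\sum_{\Lambda g}\theta_{k}(\Lambda g)\,\mu(g^{-1}F)=\mu(F)\]
for every $k$. By Theorem \ref{thm:reiter}, $\mu(F)=0$.
\end{proof}

\begin{remark}
Invariance of $\mu$ was used only in the last display. Everywhere else it was enough that $\Gamma$ preserves null sets. So Theorems \ref{thm:ergodic}, \ref{thm:main}, \ref{thm:reiter} and Corollary \ref{cor:everywhere} also hold for nonsingular relations, with strong ergodicity defined by \eqref{eq:SE} and coamenability defined as the existence of a Reiter sequence.
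\end{remark}

\end{document}
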